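\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{PROPOSITION}
\newtheorem{lem}[prop]{LEMMA}
\newtheorem{thm}[prop]{THEOREM}
\newtheorem{REM}[prop]{Remark}
\newenvironment{rem}{\begin{REM}\normalfont}{\end{REM}}
\newenvironment{pf}{\noindent{\bf PROOF:} }{\hfill$\Box$\par\medskip}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\bar{g}}
\newcommand{\mnd}{\mathcal{M}(n,d)}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\title{The Hodge Numbers of the Moduli Spaces of Vector Bundles by Counting Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\setcounter{section}{-1}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g\geq 2$. For coprime $n$ and $d$, the stable bundles of rank $n$ and degree $d$ on $\Sigma$ are parametrised by a nonsingular projective variety $\mnd$. A recursion for its Betti numbers was found by Harder, Narasimhan, Desale and Ramanan \cite{HN,DR}, and again by Atiyah and Bott \cite{AB}. Earl and Kirwan \cite[Theorem 1]{EK} refined it to a recursion for the Hodge--Poincar\'e polynomial
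\[HP(\mnd)(x,y)=\sum_{a,b}h^{a,b}(\mnd)\,x^ay^b .\]
This note gives a short proof of their result, which is Theorem \ref{main} below.

The recursion starts from a product formula for the space of all bundles and subtracts the contribution of the unstable ones. In \cite{EK} these two steps rest on the cohomology ring of the classifying space of the gauge group, a comparison with spaces of holomorphic maps into Grassmannians, and the equivariant perfection of a stratification. The Hodge theory of stacks, as used by Teleman \cite{T} and by Liu and Schaffhauser \cite{LS}, removes the comparison but keeps the other two ingredients.

The shortest earlier route that I know uses additive invariants. It is set out by Garc\'{\i}a-Prada, Heinloth and Schmitt \cite[\S\S1, 3]{GHS}; see also del Ba\~no \cite{dB}. There the subtraction is easy, and the work lies in the product formula, due to Behrend and Dhillon \cite[\S6]{BD}. Following \cite{GL,BGL}, they approximate the stack of bundles by Quot schemes, estimate the codimension of a locus of non-injective maps, apply the Bia{\l}ynicki-Birula decomposition, and evaluate a double limit.

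We keep the easy half of that route and replace the hard half. The product formula is obtained by summing, over all bundles $E$, the identity
\begin{equation}\label{key}
\bigl(q^{h^0(E)}-1\bigr)-q^{\chi(E)}\bigl(q^{h^0(E^*\otimes K)}-1\bigr)=q^{\chi(E)}-1,
\end{equation}
which is just Serre duality ($K$ is the canonical bundle). Each bracket counts nonzero sections. A bundle with a nonzero section is an extension of a bundle of rank $n-1$ by a line bundle, so both sums on the left are known by induction. The sum on the right is a unit times the quantity we want. The identity is exact, so no approximating spaces, torus actions or error estimates are needed, and nothing is assumed about the cohomology of any space of bundles of rank greater than one.

The idea is borrowed from the geometry of numbers. It is the induction by which Siegel \cite{S} and Weil \cite[\S3.4]{W} compute the volume of the space of lattices, with (\ref{key}) in the place of Weil's use of Poisson summation. Closely related counts of sections and line subsheaves occur in the motivic work of Mozgovoy and Reineke \cite{MR} and of Fedorov, Soibelman and Soibelman \cite[\S4.5]{FSS}. I have not found the Siegel--Weil argument used to prove the formula of \cite{BD} or of \cite{EK}, and that use is the contribution of this note.

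Section 1 recalls the general notion of volume that we need. Section 2 computes the volume of the stack of bundles in two ways, and Section 3 compares the answers to prove the theorem. Section 4 is a supplement which identifies the terms of the recursion with equivariant Hodge--Poincar\'e series when $n$ and $d$ have a common factor.

\section{Volumes}

Nothing in this section is new. Put $\g=g-1$ and $q=(xy)^{-1}$, and work in the ring $\Z[[x,y]][q]$. In this ring $q^k-1$ is a unit for every integer $k\neq0$. A series whose $i$th term lies in $q^{m_i}\Z[[x,y]]$ converges, in any order, if $m_i\to-\infty$.

Stacks are algebraic, quasi-separated and locally of finite type over $\CC$, with affine stabilisers. A \emph{decomposition} of a stack $X$ is a finite or countable family of morphisms $X_i\to X$ such that $\coprod X_i(\CC)\to X(\CC)$ is an equivalence of groupoids.

For a variety $Y$, Deligne's Hodge numbers \cite{D} define
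\[\vol Y=\sum_{j,a,b}(-1)^{j+a+b}\,h^{a,b}(H^j_c(Y))\,x^{-a}y^{-b}.\]
This invariant extends to stacks of finite type by the rule $\vol(Y/GL(p))=\vol Y/\vol GL(p)$ (Kresch, Joyce, To\"en; see \cite[Prop.~3.5, Lemma 3.9]{Br}). The extension has the following properties.
\begin{itemize}
\item[(a)] It is additive over finite decompositions and multiplicative over products.
\item[(b)] If $X\to S$ is Zariski locally trivial with fibre a variety $Y$ after pullback to any scheme, then $\vol X=\vol Y\cdot\vol S$.
\item[(c)] If $X$ is a nonsingular projective variety of pure dimension $m$, then $\vol X=HP(X)(x^{-1},y^{-1})=q^mHP(X)(x,y)$.
\item[(d)] $\vol X\in q^{\dim X}\Z[[x,y]]$.
\end{itemize}
In particular $\vol\CC^k=q^k$ and $\vol B\CC^*=1/(q-1)$. Property (d) holds because only terms with $a,b\leq\dim Y$ occur in $\vol Y$, while $\vol GL(p)$ is $q^{p^2}$ times a unit of $\Z[[x,y]]$.

Call a stack $X$ \emph{summable} if it has a decomposition into stacks $X_i$ of finite type with $\dim X_i\to-\infty$, and then put $\vol X=\sum\vol X_i$ (cf.\ \cite[\S2]{BD}).

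\begin{lem}\label{sum}
If $X$ is summable, then every decomposition of $X$ into stacks $Y_j$ of finite type has $\dim Y_j\to-\infty$ and gives the same sum.
\end{lem}

\begin{pf}
As $\CC$ is uncountable, a countable cover of a complex variety by constructible sets has a finite subcover: one of the sets contains a nonempty open set, and Noetherian induction applies. So the stacks $X_i\times_XY_j$ give a finite decomposition of each $X_i$ and of each $Y_j$. Their dimensions tend to $-\infty$, hence so do those of the $Y_j$, and by (a) both sums equal $\sum_{i,j}\vol(X_i\times_XY_j)$.
\end{pf}

It follows that volume is multiplicative on summable stacks. Also, a stack decomposed into summable pieces whose dimensions tend to $-\infty$ is summable, and its volume is the sum of theirs.

The next lemma is standard (cf.\ \cite[\S3.1]{GHS}).

\begin{lem}\label{ext}
Let $A$ and $B$ be families of bundles on $\Sigma$, of ranks $n',n''$ and degrees $d',d''$, parametrised by a summable stack $S$. Let $X$ be the stack of points $s\in S$ together with an extension $0\to A_s\to E\to B_s\to0$, and put
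\[e=n'd''-n''d'+n'n''\g .\]
Then $X$ is summable, $\dim X=\dim S+e$ and $\vol X=q^e\vol S$.
\end{lem}

\begin{pf}
We may assume that $S$ has finite type. Choose an effective divisor $D$ with $\Ext^1(B_s,A_s(D))=0$ for all $s$. The spaces $V^0_s=\Hom(B_s,A_s(D))$ and $V^1_s=\Hom(B_s,A_s(D)/A_s)$ form vector bundles on $S$, and there are exact sequences
\[0\to\Hom(B_s,A_s)\to V^0_s\stackrel{\delta}{\longrightarrow}V^1_s\to\Ext^1(B_s,A_s)\to0 .\]
By Riemann--Roch, $\rk V^1-\rk V^0=e$.

Pulling back $A_s(D)\to A_s(D)/A_s$ along $\phi\in V^1_s$ gives an extension $E_\phi\subset A_s(D)\oplus B_s$. Each $\psi\in V^0_s$ gives an isomorphism $(a,b)\mapsto(a+\psi b,b)$ from $E_\phi$ to $E_{\phi+\delta\psi}$. The resulting morphism from the quotient stack $V^1/V^0$ to $X$ is an equivalence on $\CC$-points: over $s$, it identifies the isomorphism classes on both sides with $\Ext^1(B_s,A_s)$ and the automorphism groups with $\Hom(B_s,A_s)$. Now (b), applied to $V^1\to V^1/V^0$ and to $V^1\to S$, gives $q^{\rk V^0}\vol X=q^{\rk V^1}\vol S$. The same two maps give the dimension.
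\end{pf}

\section{The Two Counts}

We use three classical facts about bundles \cite{HN,LMB,N}.
\begin{itemize}
\item[(i)] The bundles of rank $n$ and degree $d$ form a smooth stack $\Bun(n,d)$ of dimension $n^2\g$. The semistable ones form an open substack $\Bun^{ss}(n,d)$ of finite type.
\item[(ii)] Every bundle has a unique filtration $0=E_0\subset\dots\subset E_P=E$ whose quotients $E_j/E_{j-1}$ are semistable bundles, of ranks $n_j$ and degrees $d_j$ with $d_1/n_1>\dots>d_P/n_P$.
\item[(iii)] If $n$ and $d$ are coprime, semistable bundles are stable and have only scalar automorphisms. They have a fine moduli space $\mnd$, which is nonsingular and projective of dimension $n^2\g+1$. Thus a universal bundle gives $\Bun^{ss}(n,d)\cong\mnd\times B\CC^*$.
\end{itemize}
The sequence $\mu=(n_j,d_j)_{1\leq j\leq P}$ in (ii) is the \emph{type} of $E$, and $\mu_0$ denotes the type with $P=1$. Put
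\begin{equation}\label{dmu}
d_\mu=\sum_{1\leq j<i\leq P}(n_id_j-n_jd_i+n_in_j\g).
\end{equation}
We have $d_\mu\geq d_1/n_1-d_P/n_P$, so all the slopes $d_j/n_j$ lie within $d_\mu$ of $d/n$. Hence $d_\mu\to\infty$ as $\mu$ runs over the types of rank $n$ and degree $d$.

Define
\[f_{n,d}=q^{-n^2\g}\vol\Bun^{ss}(n,d).\]
When $n$ and $d$ are coprime, (iii) and (c) give
\begin{equation}\label{coprime}
f_{n,d}=\frac{q\,HP(\mnd)}{q-1}=\frac{HP(\mnd)}{1-xy}.
\end{equation}

The first count, by types, is that of Harder and Narasimhan.

\begin{prop}\label{types}
The stack $\Bun(n,d)$ is summable, and
\[q^{-n^2\g}\vol\Bun(n,d)=\sum_\mu(xy)^{d_\mu}\prod_{j=1}^Pf_{n_j,d_j}.\]
\end{prop}

\begin{pf}
By (ii), $\Bun(n,d)$ is decomposed by the stacks $X_\mu$ of filtered bundles with semistable quotients of type $\mu$. Each $X_\mu$ is built from the stacks $\Bun^{ss}(n_j,d_j)$ by $P-1$ successive extensions. The exponents in Lemma \ref{ext} add up to
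\[\sum_{j<i}(n_jd_i-n_id_j+n_in_j\g)=\Bigl(n^2-\sum_jn_j^2\Bigr)\g-d_\mu .\]
Therefore $\dim X_\mu=n^2\g-d_\mu\to-\infty$ and $\vol X_\mu=q^{n^2\g-d_\mu}\prod_jf_{n_j,d_j}$.
\end{pf}

The second count is by sections. Its answer is
\[G_n=\frac{\prod_{l=1}^n(1+x^ly^{l-1})^g(1+x^{l-1}y^l)^g}{(1-x^ny^n)\prod_{l=1}^{n-1}(1-x^ly^l)^2}.\]
Let $\Sigma^{(k)}$ be the variety of effective divisors of degree $k$. Its cohomology is the $k$th graded symmetric power of $H^*(\Sigma)$, which gives Macdonald's formula \cite{Mac}
\[\sum_{k\geq0}HP(\Sigma^{(k)})(x,y)\,t^k=\frac{(1+xt)^g(1+yt)^g}{(1-t)(1-xyt)}.\]
Substituting $(x^{-1},y^{-1},x^ny^n)$ for $(x,y,t)$, we get
\begin{equation}\label{zeta}
G_n=G_{n-1}\sum_{k\geq0}q^{-nk}\vol\Sigma^{(k)}\qquad(n\geq2).
\end{equation}

\begin{prop}\label{sections}
For all $n\geq1$ and all $d$ we have $q^{-n^2\g}\vol\Bun(n,d)=G_n$.
\end{prop}

\begin{pf}
For $n=1$ this is (\ref{coprime}), since every line bundle is stable and the Jacobian has Hodge--Poincar\'e polynomial $(1+x)^g(1+y)^g$. Let $n\geq2$ and assume the result in rank $n-1$. Write $\chi=d-n\g$ for the Euler characteristic of a bundle of rank $n$ and degree $d$. Let $\Pair(n,d)$ be the stack of such bundles $E$ together with a nonzero section.

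To give a nonzero section of $E$ is to give its divisor of zeros $D$ and an embedding of $\mathcal{O}(D)$ as a subbundle of $E$. So $\Pair(n,d)$ is decomposed by the stacks of extensions
\[0\to\mathcal{O}(D)\to E\to Q\to0,\qquad(D,Q)\in\Sigma^{(k)}\times\Bun(n-1,d-k),\]
for $k\geq0$. The exponent in Lemma \ref{ext} is $\chi+(2n-1)\g-nk$. Hence the $k$th piece has dimension $n^2\g+\chi-(n-1)k$, which tends to $-\infty$, and by induction its volume is $q^{n^2\g+\chi-nk}\,G_{n-1}\vol\Sigma^{(k)}$. Thus $\Pair(n,d)$ is summable, and by (\ref{zeta})
\begin{equation}\label{pairs}
\vol\Pair(n,d)=q^{n^2\g+\chi}\,G_n\qquad\mbox{for every }d.
\end{equation}

By Proposition \ref{types} and semicontinuity, we can decompose $\Bun(n,d)$ into reduced stacks $S_i$ of finite type on which $h^0(E)=a_i$ and $h^1(E)=b_i$ are constant. Over $S_i$ the spaces $H^0(E)$ form a vector bundle, and the pairs form the complement of its zero section. So Lemma \ref{sum} and (b) turn (\ref{pairs}) into
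\begin{equation}\label{h0}
\sum_i(q^{a_i}-1)\vol S_i=q^{n^2\g+\chi}\,G_n .
\end{equation}
The isomorphism $E\mapsto E^*\otimes K$ from $\Bun(n,d)$ to $\Bun(n,2n\g-d)$ exchanges $h^0$ with $h^1$ and changes the sign of $\chi$. The same equation in degree $2n\g-d$ therefore reads
\begin{equation}\label{h1}
\sum_i(q^{b_i}-1)\vol S_i=q^{n^2\g-\chi}\,G_n .
\end{equation}
Subtract $q^\chi$ times (\ref{h1}) from (\ref{h0}). Since $a_i=b_i+\chi$, the result is
\[(q^\chi-1)\vol\Bun(n,d)=(q^\chi-1)\,q^{n^2\g}\,G_n .\]
If $\chi\neq0$, cancel the unit $q^\chi-1$. If $\chi=0$, first tensor with a line bundle of degree one, which identifies $\Bun(n,d)$ with $\Bun(n,d+n)$.
\end{pf}

\section{Hodge Numbers}

One more piece of notation is needed to state the theorem in the form given in \cite{EK}. Tensoring with a line bundle allows us to assume $d/n>2g-1$. Every semistable $E$ is then generated by its sections and has $H^1(E)=0$ \cite[Lemma 5.2]{N}, so $h^0(E)$ equals $p=d-n\g$. Let $R^{ss}$ be the nonsingular variety of semistable bundles $E$ with a basis of $H^0(E)$. The quotient stack $R^{ss}/GL(p)$ is $\Bun^{ss}(n,d)$. The equivariant cohomology $H^*_{GL(p)}(R^{ss})$, with its mixed Hodge structure, is the cohomology of this stack, and $HP_{GL(p)}(R^{ss})$ denotes the generating series of its Hodge numbers.

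\begin{thm}[Earl--Kirwan]\label{main}
For all $n\geq1$ and $d\in\Z$, define $F_{n,d}\in\Z[[x,y]]$ by induction on $n$ through
\begin{equation}\label{rec}
F_{n,d}=\frac{\prod_{l=1}^n(1+x^ly^{l-1})^g(1+x^{l-1}y^l)^g}{(1-x^ny^n)\prod_{l=1}^{n-1}(1-x^ly^l)^2}-\sum_{\mu\neq\mu_0}(xy)^{d_\mu}\prod_{j=1}^PF_{n_j,d_j},
\end{equation}
where $\mu$ runs over the types of rank $n$ and degree $d$, and $d_\mu$ is as in (\ref{dmu}). If $n$ and $d$ are coprime, then
\[HP(\mnd)=(1-xy)F_{n,d}\qquad\mbox{and}\qquad F_{n,d}=HP_{GL(p)}(R^{ss}).\]
\end{thm}

\begin{pf}
By Propositions \ref{types} and \ref{sections}, the $f_{n,d}$ satisfy (\ref{rec}). Hence $F_{n,d}=f_{n,d}$ for all $n$ and $d$, and the first assertion is (\ref{coprime}). By (iii) and the K\"unneth formula, $H^*_{GL(p)}(R^{ss})\cong H^*(\mnd)\otimes H^*(B\CC^*)$ as Hodge structures. Since $HP(B\CC^*)=1/(1-xy)$, the second assertion follows from the first.
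\end{pf}

\begin{rem}
The proof of Proposition \ref{sections} uses Hodge theory only to evaluate the Jacobian and the symmetric products. If they are left unevaluated, the same argument proves the Behrend--Dhillon formula for the class of $\Bun(n,d)$ in the completed Grothendieck ring of complex varieties.
\end{rem}

\section{The Non-coprime Case}

The recursion (\ref{rec}) passes through ranks and degrees with a common factor. The proof above did not need a cohomological meaning for those terms, but they have the expected one. To see this we use the familiar device of adding many sections to obtain a nonsingular projective variety (cf.\ \cite{BDW,ER}).

\begin{prop}
For all $n$ and $d$ with $d/n>2g-1$, the Hodge structure on $H^j_{GL(p)}(R^{ss})$ is pure of weight $j$, and $HP_{GL(p)}(R^{ss})=F_{n,d}$.
\end{prop}

\begin{pf}
As $F_{n,d}=f_{n,d}$, the statement depends only on the stack $\Bun^{ss}(n,d)$. So we may take $d$ large, and then $R^{ss}$ has a projective good quotient $M$ by $GL(p)$ \cite[Ch.~5]{N}. For $m\geq p$ put $Y=R^{ss}\times\Hom(\CC^m,\CC^p)$. This is affine over $M$. Its invariant functions are those of $M$, because the scalars act trivially on the first factor and with weight one on the second.

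Let $Y'\subset Y$ be the set of points at which some function $\sigma$, defined locally over $M$ and satisfying $\sigma(\gamma z)=(\det\gamma)^r\sigma(z)$ for some $r>0$, is nonzero. By geometric invariant theory $Y'$ has a good quotient $N$ which is projective over $M$, and hence projective. The $p\times p$ minors are such functions, so $Y'$ contains every point whose linear map is surjective. Thus $Y\setminus Y'$ has codimension greater than $m-p$.

The action on $Y'$ is free. Indeed, a point $z\in Y$ gives a bundle $E$ with $m$ sections, and its stabiliser consists of the automorphisms $\phi$ of $E$ which fix them. If $\phi\neq1$, then $E'=\ker(\phi-1)$ is a proper subbundle containing the sections. Both $E'$ (if nonzero) and $E/E'$ are semistable of slope $d/n$. Let $\lambda(t)\in GL(p)$ act as $1$ on $H^0(E')$ and as $t^{-1}$ on a complement. As $t\to0$, the point $\lambda(t)z$ converges in its fibre over $M$ to a point with bundle $E'\oplus E/E'$ \cite[Lemma 4.4.3]{HL}, while $\det\lambda(t)\to\infty$. So every $\sigma$ vanishes at $z$.

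It follows that $N$ is nonsingular of dimension $n^2\g+pm$. It is an open substack of $Y/GL(p)$, which is a vector bundle of rank $pm$ over $\Bun^{ss}(n,d)$, and its complement has codimension greater than $m-p$. Hence $H^j_{GL(p)}(R^{ss})\cong H^j(N)$ as Hodge structures for $j\leq2(m-p)$. Also, by (a)--(d),
\[HP(N)=q^{-n^2\g-pm}\vol N\equiv f_{n,d}\pmod{(xy)^{m-p+1}}.\]
Now let $m\to\infty$.
\end{pf}

\end{document}
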